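\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\Fwc}{F_{\rm wc}}
\newcommand{\kett}[1]{|#1\rangle\!\rangle}

\begin{document}
\title{Port-based teleportation at unit rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many qudits can be sent through $N$ ports of dimension $d$ by deterministic port-based teleportation. For $k$ qudits the optimal entanglement infidelity is of order $\min\{1,kd^4/(N-k+d^2)^2\}$, uniformly in all parameters. Thus all but $O(d^2\sqrt N)$ of the ports can carry information. Faithful transmission was previously known for $k=o(N)$.

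The optimal fidelity is attained exactly by a protocol which sends the qudits one at a time and recycles the resource state.

For fixed $d$ we express the limit fidelity through the transition kernel of non-colliding Brownian motions. We also find the limit fidelity for maximally entangled ports and the order of the optimal error for worst-case inputs.
\end{abstract}

\section*{Introduction}

Port-based teleportation was invented by Ishizaka and Hiroshima \cite{IH1}, \cite{IH2}. Alice and Bob share an entangled state of $N$ pairs of qudits, called ports. Alice measures her halves together with an unknown qudit and names a port. The qudit appears in that port, and Bob applies no correction. This is why the scheme is useful for programmable processors and non-local computation \cite{IH1}, \cite{BK}. The price is that many ports are spent on one qudit: the optimal infidelity is of order $d^4/N^2$ for large $N$, see \cite{CLM}, \cite{YKS}.

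Strelchuk, Horodecki and Oppenheim \cite{SHO} asked how many qudits one can send through $N$ ports. They proposed two approaches. In \emph{multi-port-based teleportation} Alice measures $k$ qudits at once and names $k$ ports. In \emph{entanglement recycling} she sends the qudits one after another, using what remains of the resource. Our goal is to answer their question for both approaches, in the deterministic setting.

Let us describe what was known. Kopszak, Mozrzymas, Studzi\'nski and Horodecki \cite{KMSH} proved that, with maximally entangled ports, the entanglement fidelity tends to $1$ when $k=o(N)$. For $k\sim aN$ they gave the asymptotic lower bound $\exp(-(d^2-1)a/(1-a))$. An exact sum for this fidelity was found in \cite{SMKH}. Mozrzymas, Studzi\'nski and Kopszak \cite{MSK} identified the optimal fidelity with the top eigenvalue of a matrix indexed by Young diagrams, but its asymptotics remained undetermined. In all the faithful schemes of these papers the rate $k/N$ tends to zero.

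The efficiency of recycling is stated as an open problem in \cite{KMSH}; see also \cite{SMK}. Kopszak, Grinko, Burchardt, Ozols, Studzi\'nski and Mozrzymas \cite{KGB} computed the fidelity of two successive rounds and found it to be close to the multi-port optimum. A second round is also considered in \cite{Ex}.

We prove that the optimal rate is $1$, as for ordinary teleportation. With entanglement infidelity $\varepsilon$ one can send $N-O(d^2\sqrt{N/\varepsilon})$ qudits, and for small $\varepsilon$ and large $N$ the order of the correction is sharp. We also prove that recycling loses nothing: for all $N$, $k$ and $d$ a sequential protocol attains exactly the multi-port optimum.

For fixed $d$ we go further. In the critical window $N-k\asymp\sqrt N$ the optimal fidelity converges to the norm of an explicit integral operator. With maximally entangled ports and $k\sim aN$, $a<1$, the limit is $(1+a/2)^{-(d^2-1)/2}$.

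The figure of merit matters here. Entanglement fidelity, which is the one used in the papers above, describes typical inputs. For worst-case inputs we show that the optimal error is of order $\min\{1,k(k+d)d^3/(N-k+d^2)^2\}$, so that $k=o(N)$ is then necessary as well as sufficient for fixed $d$.

Our proofs reduce everything to up and down operators on the Young graph. Several of the tools have precedents. The upper bound on the fidelity is a dual certificate of the kind used in \cite{MSSH}, \cite{Led}, \cite{MSK}. Our trial states are sine windows, as in \cite{YRC}. For $k=1$, Gaussian approximations and the Dirichlet eigenvalue of a simplex were brought into the subject in \cite{CLM}; see also \cite{YYM}. To find the limit we write a product of up and down operators as an antisymmetrized kernel and pass to the limit in it. Gorin \cite{Gor} used this technique for up--down chains on the Gelfand--Tsetlin graph, and the determinants which arise are those of Karlin and McGregor \cite{KM}.

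The first two sections are preparatory: Section 1 introduces the operators, and Section 2 formulates the problem. In Section 3 we construct the recycling protocol, and in Section 4 we prove that it is optimal (Theorem \ref{th_exact}). Section 5 contains the estimates which are uniform in the dimension (Theorem \ref{th_uniform}). In Section 6 we compute the limit of the optimal fidelity (Theorem \ref{th_limit}), and in Section 7 we treat maximally entangled ports (Theorem \ref{th_epr}). Three estimates for characters are proved in the Appendix.

\section{Up and down operators on the Young graph}

In this section we fix notation and recall some standard facts, see \cite{FH}, \cite{Mac}. Throughout the paper $d\ge2$, $1\le k\le N$ and
$$n=N-k.$$

Denote by $\Y_M$ the set of Young diagrams with $M$ boxes and at most $d$ rows. For $\lambda\in\Y_M$ let $\pi_\lambda$ be the corresponding irreducible representation of $U(d)$, let $m_\lambda$ be its dimension and let $s_\lambda$ be its character. The space $(\mathbb C^d)^{\otimes M}$ contains $\pi_\lambda$ with multiplicity $f_\lambda$, the number of standard tableaux of shape $\lambda$. The isotypic projection $P_\lambda$ is a real symmetric matrix which commutes with permutations of the factors.

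Integrals over $U(d)$ are taken with respect to the Haar probability measure. By Schur's lemma, for a continuous class function $h$ we have
\begin{equation}\label{eq_schur}
\int h(U)\,U^{\otimes M}dU=\sum_{\lambda\in\Y_M}\frac{P_\lambda}{m_\lambda}\int h\,s_\lambda\,dU .
\end{equation}
In particular, $P_\lambda=m_\lambda\int\overline{s_\lambda(U)}\,U^{\otimes M}dU$.

The content $c(\square)$ of a box is its column number minus its row number. Set
\begin{equation}\label{eq_hook}
\zeta_\lambda=\prod_{\square\in\lambda}(d+c(\square))=\frac{M!\,m_\lambda}{f_\lambda}.
\end{equation}
The Casimir element $\Omega=\sum_{a,b}e_{ab}e_{ba}$ of $\mathfrak{gl}_d$ acts in $\pi_\lambda$ as the scalar
\begin{equation}\label{eq_cas}
dM+2\sum_{\square\in\lambda}c(\square).
\end{equation}

To $v\in\ell^2(\Y_M)$ we associate the function $\varphi_v=\sum_\lambda v(\lambda)s_\lambda$. This is an isometry of $\ell^2(\Y_M)$ onto a subspace $\mathcal S_M\subset L^2(U(d))$.

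For a probability vector $p$ on $\Y_k$ denote
$$\chi_p=\sum_{\lambda\in\Y_k}p_\lambda\frac{s_\lambda}{m_\lambda},\qquad |\chi_p|\le1,$$
and define $T_p:\ell^2(\Y_N)\to\ell^2(\Y_n)$ by its matrix
$$T_p(\alpha,\mu)=\int\chi_p\,s_\alpha\,\overline{s_\mu}\,dU,\qquad \alpha\in\Y_n,\quad \mu\in\Y_N.$$
The product $s_\alpha s_\lambda$ is a non-zero combination of the $s_\mu$, $\mu\in\Y_N$, with nonnegative coefficients. Hence $T_p$ has nonnegative entries and no zero rows, and $T_p^*$ is multiplication by $\chi_p$. Consequently,
\begin{equation}\label{eq_var}
\|T_p\|^2=\max_{\psi\in\mathcal S_n,\ \|\psi\|=1}\int|\chi_p|^2|\psi|^2dU .
\end{equation}

The most important case is $p_\lambda=m_\lambda f_\lambda/d^k$. Then
$$\chi_p=t^k,\qquad\text{where}\quad t(U)=\frac{\tr U}{d}.$$
By the Pieri rule $T_p=T^k$, where $T$ is the \emph{down operator}
$$(Tv)(\alpha)=\frac1d\sum_{\mu=\alpha+\square}v(\mu).$$
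Here $T^k$ is always regarded as a map $\ell^2(\Y_N)\to\ell^2(\Y_n)$.

Finally, if $z_1,\dots,z_d$ are the eigenvalues of $U$, set
$$\delta(U)=1-|t(U)|^2=\frac1{d^2}\sum_{a<b}|z_a-z_b|^2 .$$

\section{Teleportation protocols and the problem}

Bob holds ports $B=B_1\dots B_N$, and Alice receives an input $C=C_1\dots C_k$. Each $B_i$ and each $C_j$ is a copy of $\mathbb C^d$. Let $\mathcal I$ be the set of ordered $k$-tuples of distinct elements of $\{1,\dots,N\}$, so that $|\mathcal I|=N!/n!$.

A \emph{protocol} consists of a resource state on $AB$, where $A$ is an arbitrary finite-dimensional system held by Alice, and a measurement on $AC$ with outcomes $\ii\in\mathcal I$. The output is $B_\ii=B_{i_1}\dots B_{i_k}$. This defines a channel $\mathcal N$ on $(\mathbb C^d)^{\otimes k}$. We call the protocol \emph{sequential} if Alice announces $i_j$ before she receives $C_{j+1}$, for each $j$.

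For an operator $X$ on $(\mathbb C^d)^{\otimes M}$ write $\kett X=\sum_e e\otimes Xe$, where $e$ runs over the standard basis. A density matrix $\rho$ on $C$ has the purification $\xi=\kett{\sqrt\rho}$ on $RC$, where $R$ is a reference system. The fidelity of the protocol on $\rho$ is
$$F(\rho)=\langle\xi|\,({\rm id}\otimes\mathcal N)(|\xi\rangle\langle\xi|)\,|\xi\rangle .$$
The \emph{entanglement fidelity} and the \emph{worst-case fidelity} are
$$F=F(I/d^k),\qquad \Fwc=\min_\rho F(\rho).$$
The average fidelity on Haar random pure inputs is $(d^kF+1)/(d^k+1)$. Denote by $F^*(N,k)$ and $\Fwc^*(N,k)$ the suprema of $F$ and $\Fwc$ over all protocols.

The problem of \cite{SHO}, \cite{KMSH} is to find how large $k$ can be if the fidelity is to stay close to $1$. Here is the simplest form of our answer.

\begin{theorem}\label{th_intro}
Let $d$ be fixed and $N\to\infty$. Then $F^*(N,k)\to1$ if and only if $(N-k)/\sqrt N\to\infty$, and $\Fwc^*(N,k)\to1$ if and only if $k/N\to0$. For all $N$ and $k$, both $F^*$ and $\Fwc^*$ are attained by sequential protocols.
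\end{theorem}

This follows from Theorems \ref{th_exact} and \ref{th_uniform} below.

\section{The recycling protocol}

In this section $A=A_1\dots A_N$ consists of $N$ qudits. For a nonnegative unit vector $v\in\ell^2(\Y_N)$ consider the resource state
$$\Psi_v=\sum_{\mu\in\Y_N}\frac{v(\mu)}{\sqrt{m_\mu f_\mu}}\,\kett{P_\mu}_{AB}.$$
The choice $v(\mu)=\sqrt{m_\mu f_\mu/d^N}$ gives $N$ maximally entangled pairs.

Denote $Z_M=\sum_{\lambda\in\Y_M}\zeta_\lambda P_\lambda$, with $Z_0=1$, and $|\Gamma\rangle=\sum_{a=1}^d e_a\otimes e_a$. Suppose that Alice has $M$ unused ports and one input qudit $C_j$. For each unused port $i$ set
\begin{equation}\label{eq_kraus}
K_i=Z_{M-1}^{1/2}\;\langle\Gamma|_{A_iC_j}\;Z_M^{-1/2}.
\end{equation}
Here $Z_M$ acts on all her unused ports, and $Z_{M-1}$ acts on those other than $A_i$.

\begin{lemma}\label{lem_instr}
The operator $\sum_iK_i^*K_i$ is an orthogonal projection.
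\end{lemma}

\begin{proof}
Let $U(d)$ act on the unused ports and $C_j$ by $U^{\otimes M}\otimes\overline U$. For $\alpha\in\Y_{M-1}$ let $Q_\alpha$ be the isotypic projection of type $\pi_\alpha$ for this action, and let $Q=\sum_\alpha Q_\alpha$. The $Q_\alpha$ commute with the projections $P_\mu$, $\mu\in\Y_M$, of the ports. By the Pieri rule $Q_\alpha P_\mu=0$ unless $\mu=\alpha+\square$.

Write $\Gamma_i=|\Gamma\rangle\langle\Gamma|_{A_iC_j}$. On $C_j$ the generator $e_{ab}$ acts as $-|e_b\rangle\langle e_a|$. Therefore
$$\Omega_{\rm total}=\Omega_{\rm ports}+d-2\sum_i\Gamma_i .$$
By \eqref{eq_cas} and \eqref{eq_hook}, on the range of $Q_\alpha P_\mu$ the operator $\sum_i\Gamma_i$ is the scalar $d+c(\mu/\alpha)=\zeta_\mu/\zeta_\alpha$.

The vector $|\Gamma\rangle$ is invariant, so $\Gamma_iP_\alpha=\Gamma_iQ_\alpha$, where $P_\alpha$ acts on the ports other than $A_i$. It follows that
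$$\sum_i\Gamma_iZ_{M-1}=\Bigl(\sum_i\Gamma_i\Bigr)\sum_\alpha\zeta_\alpha Q_\alpha=\sum_{\alpha,\mu}\zeta_\mu Q_\alpha P_\mu=Z_MQ .$$
Multiplying by $Z_M^{-1/2}$ on both sides we get $\sum_iK_i^*K_i=Q$.
\end{proof}

Thus the $K_i$ together with $I-Q$ are the Kraus operators of a measurement. In the \emph{recycling protocol} Alice applies this measurement to each qudit as it arrives. After the outcome $i$ she announces $i$ and continues with the remaining $M-1$ ports. After the outcome $I-Q$ she gives up, and in this and all later rounds she announces the first unused port.

\medskip
{\bf Remark.} The proof shows that $K_i=\langle\Gamma|_{A_iC_j}(\sum_l\Gamma_l)^{-1/2}$, with the inverse taken on the range of $Q$. So $K_i^*K_i$ is the usual pretty good measurement of \cite{IH1}; this dilation of it is also discussed in \cite{AN}. The two-step scheme of \cite{KGB} has the same effects, but it applies their square roots and then discards $A_iC_j$. The advantage of the form \eqref{eq_kraus} is that products of such operators telescope.

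\begin{proposition}\label{prop_lower}
Let $\rho$ be any density matrix on $C$, and set $p_\lambda=\tr(\rho P_\lambda)$. The recycling protocol with the resource $\Psi_v$ satisfies
$$F(\rho)\ge\|T_pv\|^2 .$$
\end{proposition}

\begin{proof}
The rounds in which Alice gives up contribute a nonnegative amount to $F(\rho)$, and we drop them. The Kraus operator for the outcomes $i_1,\dots,i_k$ is
$$K_\ii=K_{i_k}\cdots K_{i_1}=Z_n^{1/2}\Bigl(\bigotimes_{j=1}^k\langle\Gamma|_{A_{i_j}C_j}\Bigr)Z_N^{-1/2}.$$
By \eqref{eq_hook} and \eqref{eq_schur},
$$Z_N^{-1/2}\Psi_v=\frac1{\sqrt{N!}}\sum_\mu\frac{v(\mu)}{m_\mu}\kett{P_\mu}=\frac1{\sqrt{N!}}\int\overline{\varphi_v(U)}\;\kett U^{\otimes N}dU .$$

For $y\in\mathbb C^d$ we have $\langle\Gamma|_{A_iC_j}\bigl(\kett U_{A_iB_i}\otimes y_{C_j}\bigr)=(Uy)_{B_i}$. Hence, under the integral, the input $\xi$ is moved to $RB_\ii$ and acted upon by $U^{\otimes k}$. Its overlap with $\xi$ is $\tr(\rho U^{\otimes k})$. We obtain
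$$\langle\xi|_{RB_\ii}\,K_\ii(\Psi_v\otimes\xi)=\frac{\kett{XZ_n^{1/2}}}{\sqrt{N!}},\qquad X=\int\overline{\varphi_v(U)}\,\tr(\rho U^{\otimes k})\,U^{\otimes n}dU .$$
Let $X_\alpha$ be the same integral with $\pi_\alpha(U)$ in place of $U^{\otimes n}$. Summing the squared norms over the $N!/n!$ tuples $\ii$ gives
$$F(\rho)\ge\frac1{n!}\sum_{\alpha\in\Y_n}\zeta_\alpha f_\alpha\|X_\alpha\|_{\rm HS}^2=\sum_\alpha m_\alpha\|X_\alpha\|^2_{\rm HS}\ge\sum_\alpha|\tr X_\alpha|^2 .$$

The average of $\tr(\rho U^{\otimes k})$ over the conjugacy class of $U$ is $\chi_p(U)$. Since $\varphi_v$ and $s_\alpha$ are class functions,
$$\tr X_\alpha=\int\overline{\varphi_v}\,\chi_p\,s_\alpha\,dU=(T_pv)(\alpha).\qedhere$$
\end{proof}

\section{Optimality of the protocol}

For a probability vector $p$ on $\Y_k$ denote
$$\rho_p=\sum_{\lambda\in\Y_k}\frac{p_\lambda}{m_\lambda f_\lambda}P_\lambda .$$
This is a real matrix with $\tr(\rho_pU^{\otimes k})=\chi_p(U)$. For $p_\lambda=m_\lambda f_\lambda/d^k$ it equals $I/d^k$.

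\begin{proposition}\label{prop_upper}
Consider an arbitrary protocol. Let $\sigma$ be the marginal of its resource state on $B$, and set $v(\mu)=\sqrt{\tr(\sigma P_\mu)}$. Then for every $p$
$$F(\rho_p)\le\|T_pv\|^2 .$$
\end{proposition}

\begin{proof}
Let $\omega_\ii$ be the unnormalized state of $BR$ after the outcome $\ii$. Alice acts on neither $B$ nor $R$, so $\sum_\ii\omega_\ii=\sigma\otimes\rho_p$. Let $J_\ii:(\mathbb C^d)^{\otimes n}\to BR$ be the isometry which places its argument in the ports outside $\ii$ and places $\xi=\kett{\sqrt{\rho_p}}$ in $RB_\ii$. Then
$$F(\rho_p)=\sum_\ii\tr(\omega_\ii J_\ii J_\ii^*).$$

Let $U(d)$ act on $BR$ by $U^{\otimes N}\otimes\overline U{}^{\otimes k}$. For $\alpha\in\Y_n$ denote the isotypic projection of this action by
$$Q_\alpha=m_\alpha\int\overline{s_\alpha(U)}\;U^{\otimes N}\otimes\overline U{}^{\otimes k}dU .$$
It commutes with the projections $P_\mu$ on $B$. The vector $\xi$ is invariant, so $Q_\alpha J_\ii=J_\ii P_\alpha$. Two applications of \eqref{eq_schur} give
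\begin{align}
J_\ii^*P_\mu J_\ii&=m_\mu\int\overline{s_\mu}\,\chi_p\,U^{\otimes n}dU=\sum_{\alpha\in\Y_n}\frac{m_\mu}{m_\alpha}T_p(\alpha,\mu)P_\alpha,\label{eq_pt1}\\
\tr_R(\rho_pQ_\alpha)&=m_\alpha\int\overline{s_\alpha\chi_p}\;U^{\otimes N}dU=\sum_{\mu\in\Y_N}\frac{m_\alpha}{m_\mu}T_p(\alpha,\mu)P_\mu.\label{eq_pt2}
\end{align}

Take a strictly positive function $u$ on $\Y_N$. Then $T_pu$ is strictly positive too. Set
$$Y=\sum_{\alpha\in\Y_n}\sum_{\mu\in\Y_N}\frac{m_\mu}{m_\alpha}\,\frac{(T_pu)(\alpha)}{u(\mu)}\,Q_\alpha P_\mu .$$
The operator $Y$ is positive definite on the range of $\sum_\alpha Q_\alpha$, which contains the range of $J_\ii$. Taking inverses on this subspace and using \eqref{eq_pt1}, we find
$$J_\ii^*Y^{-1}J_\ii=\sum_\alpha\frac{\sum_\mu T_p(\alpha,\mu)u(\mu)}{(T_pu)(\alpha)}P_\alpha=I .$$
Thus $Y^{-1/2}J_\ii$ is an isometry, and $J_\ii J_\ii^*\le Y$ for every $\ii$. By \eqref{eq_pt2},
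$$F(\rho_p)\le\tr\bigl(Y(\sigma\otimes\rho_p)\bigr)=\sum_\mu v(\mu)^2\,\frac{(T_p^*T_pu)(\mu)}{u(\mu)} .$$
It remains to put $u=v+\varepsilon$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{theorem}\label{th_exact}
For every $v$ and $p$, the recycling protocol with the resource $\Psi_v$ has $F(\rho_p)=\|T_pv\|^2$, and no protocol with this resource does better on $\rho_p$. Moreover,
$$F^*(N,k)=\|T^k\|^2,\qquad \Fwc^*(N,k)=\max_v\min_p\|T_pv\|^2 ,$$
where $v$ runs over nonnegative unit vectors. Both values are attained by the recycling protocol with a suitable resource $\Psi_v$.
\end{theorem}

\begin{proof}
The marginal $\sigma$ of $\Psi_v$ satisfies $\tr(\sigma P_\mu)=v(\mu)^2$. So the first claim follows from Propositions \ref{prop_lower} and \ref{prop_upper}. The matrix $T^k$ has nonnegative entries, hence its norm is attained on a nonnegative vector. This gives the formula for $F^*$.

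By Proposition \ref{prop_upper}, any protocol has $\Fwc\le\min_p\|T_pv\|^2$ for its own vector $v$. By Proposition \ref{prop_lower}, the recycling protocol with the resource $\Psi_v$ satisfies the opposite inequality.
\end{proof}

{\bf Remark.} The formula $F^*=\|T^k\|^2$ is the eigenvalue formula of \cite{MSK}, which extends that of \cite{MSSH} for $k=1$. The optimality of the pretty good measurement for $k=1$ is due to Leditzky \cite{Led}. What is new in Theorem \ref{th_exact} is that the optimum is reached sequentially, and that one measurement is optimal for all the inputs $\rho_p$.

\section{Estimates uniform in the dimension}

Denote
$$\eta=\frac{d^4}{(n+d^2)^2},\qquad \hat k=\frac{k(k+d)}d .$$

\begin{theorem}\label{th_uniform}
For all $d\ge2$ and $1\le k\le N$ we have
\begin{align*}
\tfrac1{1600}\min\{1,k\eta\}&\le1-F^*(N,k)\le13\,k\eta,\\
10^{-6}\min\{1,\hat k\eta\}&\le1-\Fwc^*(N,k)\le260\,\hat k\eta .
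\end{align*}
\end{theorem}

In particular, $F^*\ge1-\varepsilon$ as soon as $N-k\ge d^2\sqrt{13N/\varepsilon}$. For $k=1$ the order $d^4/N^2$ was found in \cite{YKS}. We have made no attempt to optimize the constants.

The proof rests on two lemmas. Together they say that a function $\psi\in\mathcal S_n$ can be concentrated on the scale $\delta\asymp\eta$ and on no smaller scale.

\begin{lemma}\label{lem_trial}
There is a unit vector $\psi\in\mathcal S_n$ with nonnegative coefficients such that $\int\delta|\psi|^2dU\le13\eta$.
\end{lemma}

\begin{proof}
If $n<d^2$, then $13\eta>1$ and any $s_\alpha$ will do. Let $n\ge d^2$ and set
$$w=\Bigl\lfloor\frac{2n}{(d-1)(d+2)}\Bigr\rfloor .$$
Since $(d-1)(d+2)\le9d^2/8$, we have $w\ge1$ and $w+1>16n/(9d^2)$.

For $y_2,\dots,y_d\in\{0,\dots,w-1\}$ put $\alpha_a=(d-a)w+y_a$ for $a\ge2$, and $\alpha_1=n-\sum_{a\ge2}\alpha_a$. Then $\alpha_1\ge n-wd(d-1)/2\ge(d-1)w$, so $\alpha\in\Y_n$. Define
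$$\psi=\sum_y\Bigl(\prod_{a=2}^dg(y_a)\Bigr)s_\alpha,\qquad g(j)=\sqrt{\frac2{w+1}}\,\sin\frac{\pi(j+1)}{w+1}.$$
Let $\psi'\in\mathcal S_{n+1}$ be obtained by increasing every $\alpha_1$ by one. Both are unit vectors.

We have $\sum_{j=0}^{w-2}g(j)g(j+1)=\cos\frac\pi{w+1}$. By the Pieri rule,
$$\|t\psi\|\ge\langle\psi',t\psi\rangle=\frac{1+(d-1)\cos\frac\pi{w+1}}d\ge\cos\frac\pi{w+1}\ge0 .$$
Therefore
$$\int\delta|\psi|^2dU=1-\|t\psi\|^2\le\frac{\pi^2}{(w+1)^2}\le\frac{81\pi^2}{256}\cdot\frac{d^4}{n^2}\le13\eta .\qedhere$$
\end{proof}

\begin{lemma}\label{lem_ball}
For every unit vector $\psi\in\mathcal S_n$ we have $\int_{\{\delta\le\eta/600\}}|\psi|^2dU\le1/4$.
\end{lemma}

\begin{proof}
We compare the dimension of a space of polynomials with the volume of a small set. Let $D=d^2-1\ge3d^2/4$. By the Cauchy--Schwarz inequality and the Cauchy identity,
$$|\psi(U)|^2\le\sum_{\alpha\in\Y_n}m_\alpha^2=\binom{n+D}D\le\Bigl(\frac{e(n+D)}D\Bigr)^D\le\Bigl(\frac{4e}{3\sqrt\eta}\Bigr)^D .$$
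Apply Lemma \ref{lem_gauss} of the Appendix with $K=200d^2/\eta$. It gives
$$\int e^{-K\delta}|\psi|^2dU\le\Bigl(\frac{4e}{30}\Bigr)^D\le e^{-D}.$$
Hence the integral in question is at most $e^{K\eta/600-D}=e^{1-2d^2/3}\le e^{-5/3}<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_uniform}]
By Theorem \ref{th_exact} and \eqref{eq_var},
\begin{equation}\label{eq_infid}
1-F^*(N,k)=\min_{\psi\in\mathcal S_n,\ \|\psi\|=1}\int\bigl(1-(1-\delta)^k\bigr)|\psi|^2dU .
\end{equation}
Since $1-(1-\delta)^k\le k\delta$, Lemma \ref{lem_trial} gives the upper bound. By Lemma \ref{lem_ball} the right-hand side is at least $\frac34(1-e^{-k\eta/600})\ge\frac1{1600}\min\{1,k\eta\}$.

We turn to the worst case. Take $\psi$ from Lemma \ref{lem_trial} and define $v\ge0$ by $\varphi_v=t^k\psi/\|t^k\psi\|$. For every $p$ the number $\langle\chi_p\psi,t^k\psi\rangle$ is nonnegative, and $\|t^k\psi\|\le1$. Using Lemma \ref{lem_up} we get
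$$\|T_pv\|\ge\langle\chi_p\psi,\varphi_v\rangle\ge\int\operatorname{Re}(\overline{\chi_p}\,t^k)\,|\psi|^2dU\ge1-13\pi^2\hat k\eta .$$
Thus $1-\Fwc^*\le26\pi^2\hat k\eta\le260\,\hat k\eta$.

For the lower bound let $p$ be concentrated on the one-row diagram $(k)$. Then $\Fwc^*\le\|T_p\|^2$. By \eqref{eq_var} and Lemmas \ref{lem_down} and \ref{lem_ball},
$$1-\|T_p\|^2\ge\frac34\cdot\frac1{168}\min\Bigl\{1,\frac{\hat k\eta}{600}\Bigr\}\ge10^{-6}\min\{1,\hat k\eta\}.\qedhere$$
\end{proof}

For fixed $d$, the condition $k\eta\to0$ is equivalent to $n/\sqrt N\to\infty$, and $\hat k\eta\to0$ is equivalent to $k/N\to0$. So Theorem \ref{th_intro} is proved as well.

\section{Determinantal form and the limit fidelity}

In this section and the next one $d$ is fixed. Denote
$$E=\Bigl\{x\in\mathbb R^d:\sum_ax_a=0\Bigr\},\qquad \Delta=\Bigl\{x_1\ge\dots\ge x_d\ge0,\ \sum_ax_a=1\Bigr\}.$$
Both carry the $(d-1)$-dimensional measure induced by the Euclidean metric. For $\tau>0$ set
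$$\mathcal G_\tau(x,y)=(4\pi\tau)^{-(d-1)/2}\det\Bigl[e^{-(x_a-y_b)^2/(4\tau)}\Bigr]_{a,b=1,\dots,d}.$$
This is the Karlin--McGregor kernel \cite{KM} of $d$ Brownian motions killed at their first collision, with the centre of mass removed. Let $\Lambda_d(\tau)$ be the norm of the integral operator with kernel $\mathcal G_\tau$ in $L^2(\Delta)$. Let $\mathcal E_d$ be the lowest Dirichlet eigenvalue of the Laplacian in $\Delta$.

\begin{theorem}\label{th_limit}
Let $N\to\infty$.
\begin{enumerate}
\item If $k/(dn^2)\to\tau\in(0,\infty)$, then $F^*(N,k)\to\Lambda_d(\tau)$.
\item If $k/n^2\to0$, then
$$1-F^*(N,k)\sim\frac{\mathcal E_d}d\cdot\frac k{(N-k)^2}.$$
\end{enumerate}
\end{theorem}

For qubits $\Delta$ is a segment of length $1/\sqrt2$, so the second formula reads $1-F^*\sim\pi^2k/(N-k)^2$. For $k=1$ this agrees with the exact value $F^*=\cos^2\frac\pi{N+2}$ of \cite{IH2}.

We start with the properties of the limit function.

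\begin{lemma}\label{lem_Lambda}
The function $\Lambda_d$ is a continuous strictly decreasing bijection from $(0,\infty)$ onto $(0,1)$. Moreover,
$$\liminf_{\tau\to0}\frac{1-\Lambda_d(\tau)}\tau\ge\mathcal E_d .$$
\end{lemma}

\begin{proof}
Given $g\in L^2(\Delta)$, extend it by zero to the hyperplane $\sum x_a=1$ and antisymmetrize it, normalizing so as to preserve the norm. Call the result $\tilde g$, and let $\hat g$ be its unitary Fourier transform on $E$. Expanding the determinant we see that
$$\langle g,\mathcal G_\tau g\rangle=\int_Ee^{-\tau|\omega|^2}|\hat g(\omega)|^2d\omega .$$
The operator is positive and compact, so $\Lambda_d(\tau)$ is the maximum of this expression over unit vectors $g$. It follows that $\Lambda_d$ takes values in $(0,1)$, decreases strictly, and tends to $1$ as $\tau\to0$. It is convex, hence continuous. As $\tau\to\infty$ the kernel tends to zero uniformly, and so does $\Lambda_d$.

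Suppose that $(1-\Lambda_d(\tau))/\tau$ tends to a finite limit $\ell$ along a sequence $\tau\to0$. Let $g_\tau$ be the maximizers, so that
$$\int_E\frac{1-e^{-\tau|\omega|^2}}\tau\,|\hat g_\tau(\omega)|^2d\omega\to\ell .$$
Then $\limsup\int_{|\omega|>r}|\hat g_\tau|^2\le\ell/r^2$ for every $r>0$. Pass to a subsequence along which $g_\tau$ converges weakly to some $g$. Since $\Delta$ is bounded, the $\hat g_\tau$ are uniformly bounded and converge pointwise to $\hat g$. Together with the tail estimate this gives $\|g\|=1$.

By Fatou's lemma $\tilde g\in H^1$ and $\int|\nabla\tilde g|^2\le\ell$. The function $\tilde g$ is antisymmetric and vanishes wherever a coordinate is negative. So it has zero trace on every face of $\Delta$. Thus $g\in H^1_0(\Delta)$ and $\mathcal E_d\le\int_\Delta|\nabla g|^2\le\ell$.
\end{proof}

To a diagram $\alpha$ we associate the point $x(\alpha)=(\alpha_a+d-a)_{a=1,\dots,d}$. Recall Weyl's formulas: $s_\alpha$ is the ratio of $\det[z_a^{x_b(\alpha)}]$ to the Vandermonde determinant, and the eigenvalues of a Haar matrix have density $\frac1{d!}\prod_{a<b}|z_a-z_b|^2$ on the torus.

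Denote by $q_k$ the distribution of the sum of $k$ independent vectors $e_a-e_b$, where $a$ and $b$ are independent and uniform in $\{1,\dots,d\}$.

\begin{proposition}\label{prop_det}
The matrix of the up--down operator $G=T^k(T^k)^*$ in $\ell^2(\Y_n)$ is
$$G(\alpha,\beta)=\sum_{w\in S(d)}\operatorname{sgn}(w)\,q_k\bigl(x(\alpha)-w\,x(\beta)\bigr).$$
\end{proposition}

\begin{proof}
We have $G(\alpha,\beta)=\int|t|^{2k}\,\overline{s_\alpha}\,s_\beta\,dU$. Apply Weyl's formulas and expand both determinants. The Fourier coefficients of $|t|^{2k}$ on the torus are the numbers $q_k(\cdot)$, which are invariant under permutations of the coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_limit}]
Put $L=n+d(d-1)/2$. The points $x(\alpha)/L$, $\alpha\in\Y_n$, are the points of $\Delta\cap L^{-1}\mathbb Z^d$ with distinct coordinates.

1. The step $e_a-e_b$ has mean zero and covariance $(2/d)I_E$. It takes the value $0$ with positive probability, and its values generate the lattice $\mathbb Z^d\cap E$, which has covolume $\sqrt d$. By the local limit theorem \cite[Section 7]{Sp}, uniformly in $y\in\mathbb Z^d\cap E$,
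$$q_k(y)=\sqrt d\,(4\pi k/d)^{-(d-1)/2}e^{-d|y|^2/(4k)}+o\bigl(k^{-(d-1)/2}\bigr).$$
Since $k/(dL^2)\to\tau$, Proposition \ref{prop_det} yields, uniformly in $\alpha$ and $\beta$,
$$G(\alpha,\beta)=\frac{\sqrt d}{L^{d-1}}\Bigl(\mathcal G_\tau\bigl(x(\alpha)/L,\,x(\beta)/L\bigr)+o(1)\Bigr).$$
The prefactor is the volume of a cell of the rescaled lattice. So $G$ has the same norm as an integral operator whose kernel is constant on products of cells. These kernels converge in $L^2$ to the restriction of $\mathcal G_\tau$ to $\Delta\times\Delta$. Hence $F^*=\|G\|\to\Lambda_d(\tau)$.

2. Take a non-zero real smooth function $g$ with compact support in the interior of $\Delta$. Let $\psi$ be the unit vector proportional to $\sum_\alpha g(x(\alpha)/L)s_\alpha$. Multiplied by the Vandermonde determinant, it becomes a trigonometric polynomial with coefficients proportional to $\tilde g(x/L)$. Multiplication by $z_a-z_b$ acts on the coefficients as a shifted difference in the direction $e_a-e_b$. Also $\sum_{a<b}(\partial_{e_a-e_b}g)^2=d\,|\nabla g|^2$. By Parseval's identity,
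$$\int\delta|\psi|^2dU\sim\frac1{dL^2}\cdot\frac{\int_\Delta|\nabla g|^2}{\int_\Delta g^2}.$$
By \eqref{eq_infid}, $1-F^*\le k\int\delta|\psi|^2dU$. Minimizing over $g$ we get
$$\limsup\frac{dn^2}k(1-F^*)\le\mathcal E_d .$$

For $0\le\delta\le1$ the ratio $(1-(1-\delta)^k)/k$ does not increase with $k$. By \eqref{eq_infid}, the same is true of $(1-F^*(n+k,k))/k$ when $n$ is fixed. Fix $\tau>0$ and compare $k$ with $\lfloor\tau dn^2\rfloor$, which is eventually larger. Part 1 gives
$$\liminf\frac{dn^2}k(1-F^*)\ge\frac{1-\Lambda_d(\tau)}\tau .$$
Now let $\tau\to0$ and use Lemma \ref{lem_Lambda}.
\end{proof}

\begin{corollary}
Fix $\varepsilon\in(0,1)$, and let $\tau_\varepsilon$ be the solution of $\Lambda_d(\tau)=1-\varepsilon$. The largest $k$ with $F^*(N,k)\ge1-\varepsilon$ equals
$$N-\sqrt{\frac N{d\,\tau_\varepsilon}}+o(\sqrt N).$$
\end{corollary}

\begin{proof}
Since $\|T\|\le1$, the number $F^*(N,k)$ does not increase with $k$. For $k=N-\lfloor b\sqrt N\rfloor$, $b>0$, it tends to $\Lambda_d(1/(db^2))$. This limit is greater than $1-\varepsilon$ if $db^2\tau_\varepsilon>1$, and smaller if $db^2\tau_\varepsilon<1$.
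\end{proof}

\section{Maximally entangled ports}

Denote by $F^{\rm me}(N,k)$ the best entanglement fidelity when the resource consists of $N$ maximally entangled pairs. By Theorem \ref{th_exact} it is attained by the recycling protocol and equals $\|T^kv\|^2$, where $v(\mu)=\sqrt{m_\mu f_\mu/d^N}$. The same expression was obtained for the joint square-root measurement in \cite{SMKH}.

\begin{theorem}\label{th_epr}
If $k/N\to a\in[0,1]$ and $(N-k)/\sqrt N\to\infty$, then
$$F^{\rm me}(N,k)\to\Bigl(1+\frac a2\Bigr)^{-(d^2-1)/2}.$$
\end{theorem}

\begin{proof}
Let $L=N+d(d-1)/2$ and $V(x)=\prod_{i<j}(x_i-x_j)$. Let $b(x)$ be the multinomial distribution with $L$ trials and $d$ equally likely outcomes, regarded as a function on $\{x\in\mathbb Z^d:\sum x_i=L\}$. For $x=x(\mu)$ the dimension formulas read
$$m_\mu=\frac{V(x)}{\prod_{j<d}j!},\qquad f_\mu=\frac{N!\,V(x)}{\prod_ix_i!}.$$
Hence $v(\mu)=\tilde v(x(\mu))$, where $\tilde v$ is a constant multiple of the antisymmetric function $V\sqrt b$.

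Let $\kappa'$ be a multinomial vector with $k$ trials. Then $t^k\det[z_i^{x_j}]=\E\det[z_i^{x_j+\kappa'_j}]$, and therefore
\begin{equation}\label{eq_refl}
(T^kv)(\alpha)=\E\,\tilde v\bigl(x(\alpha)+\kappa'\bigr).
\end{equation}

For $x\in\mathbb Z^d$ let $x^\circ$ be the orthogonal projection of $x$ onto $E$, divided by $\sqrt{N/d}$. Fix a fundamental cell of $\mathbb Z^d\cap E$, rescale it in the same way, and attach a translate of it to each point $x^\circ$. Let $h_N\in L^2(E)$ be the unit vector which is constant on the cells, with values proportional to $\tilde v(x)$, $\sum x_i=L$.

The rescaled distribution $b$ converges to the standard Gaussian distribution on $E$, both in the local sense and in the sense of moments. So the suitably scaled step functions $V\sqrt b$ converge pointwise together with their $L^2$ norms. Consequently,
$$h_N\to h\quad\text{in }L^2(E),\qquad h(y)={\rm const}\cdot V(y)e^{-|y|^2/4}.$$

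The function $x\mapsto\E\,\tilde v(x+\kappa')$ is antisymmetric. Thus \eqref{eq_refl} gives
$$F^{\rm me}(N,k)=\int_{W_N}\bigl|\E\,h_N(y+\kappa'^{\,\circ})\bigr|^2dy ,$$
where $W_N$ is the union of the cells of the points $x\in\mathbb Z_{\ge0}^d$ with $\sum x_i=L-k$. Since $n/\sqrt N\to\infty$, the set $W_N$ eventually contains any given ball. The vector $\kappa'^{\,\circ}$ converges in distribution to a centred Gaussian vector with covariance $aI_E$. By Plancherel's theorem and dominated convergence,
$$F^{\rm me}(N,k)\to\int_Ee^{-a|\omega|^2}|\hat h(\omega)|^2d\omega ,$$
where $\hat h$ is the unitary Fourier transform of $h$.

The function $\hat h$ is $e^{-|\omega|^2}$ times an antisymmetric polynomial of degree at most $d(d-1)/2$. Such a polynomial is a multiple of $V$. So the limit equals
$$\frac{\int_EV(\omega)^2e^{-(2+a)|\omega|^2}d\omega}{\int_EV(\omega)^2e^{-2|\omega|^2}d\omega}=\Bigl(\frac2{2+a}\Bigr)^{(d(d-1)+d-1)/2}.\qedhere$$
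\end{proof}

{\bf Remark.} Thus maximally entangled ports are not faithful at any positive rate, and optimizing the resource is essential for Theorem \ref{th_intro}. Still, their limit fidelity is at least $(2/3)^{(d^2-1)/2}$ at every rate below one.

\section{Appendix. Three estimates for characters}

We use the inequality $|1-e^{i\theta}|\ge2|\theta|/\pi$ for $|\theta|\le\pi$. We also use the fact that, by averaging, for every $U$ there is an index $a$ with
\begin{equation}\label{eq_centre}
\sum_b|z_b-z_a|^2\le2d\,\delta(U).
\end{equation}

\begin{lemma}\label{lem_gauss}
For every $K>0$ we have $\int e^{-K\delta}dU\le(2d^2/K)^{(d^2-1)/2}$.
\end{lemma}

\begin{proof}
Put $S=d^2\delta$, $\gamma=K/(2d^2)$ and $M=d(d-1)/2$. Then $e^{-K\delta}=e^{-2\gamma S}$. By the inequality of arithmetic and geometric means,
$$e^{-\gamma S}\prod_{a<b}|z_a-z_b|^2\le e^{-\gamma S}(S/M)^M\le\gamma^{-M}.$$
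By \eqref{eq_centre}, $e^{-\gamma S}\le\sum_a\exp\bigl(-\frac{\gamma d}2\sum_b|z_b-z_a|^2\bigr)$. So the mean of $e^{-\gamma S}$ over the torus is at most
$$d\Bigl(\frac1{2\pi}\int_{\mathbb R}e^{-2\gamma d\theta^2/\pi^2}d\theta\Bigr)^{d-1}=d\Bigl(\frac\pi{8\gamma d}\Bigr)^{(d-1)/2}\le d\,\gamma^{-(d-1)/2}.$$
Weyl's integration formula now bounds the integral by $\frac d{d!}\gamma^{-M-(d-1)/2}\le\gamma^{-(d^2-1)/2}$.
\end{proof}

\begin{lemma}\label{lem_up}
For every probability vector $p$ on $\Y_k$ we have $1-\operatorname{Re}(\overline{\chi_p}\,t^k)\le\pi^2\hat k\,\delta$.
\end{lemma}

\begin{proof}
It is enough to treat $\chi_p=s_\lambda/m_\lambda$. Then $\chi_p=\E z^\kappa$, where $\kappa$ is a random weight of $\pi_\lambda$, counted with multiplicity. Likewise $t^k=\E z^{\kappa'}$, where $\kappa'$ is an independent multinomial vector. Both vectors are exchangeable with sum $k$, and have the mean $\bar\kappa=(k/d,\dots,k/d)$.

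Clearly $\E|\kappa'-\bar\kappa|^2\le k\le\hat k$. To estimate $\kappa$, choose an orthonormal basis $X_1,\dots,X_{d^2-1}$ of the traceless Hermitian matrices, with $d-1$ diagonal elements. An invariant quadratic form on $\mathfrak{su}(d)$ is unique up to a factor, so the numbers $\tr\pi_\lambda(X_j)^2/m_\lambda$ are all equal. By \eqref{eq_cas} their sum is at most $k(k+d)$. Summing over the diagonal $X_j$ we obtain
$$\E|\kappa-\bar\kappa|^2\le\frac{k(k+d)}{d+1}\le\hat k .$$
Hence $\kappa'-\kappa$ has mean zero, and by exchangeability its covariance is at most $\frac{2\hat k}{d-1}I$.

Take $a$ as in \eqref{eq_centre} and write $z_b=z_ae^{i\theta_b}$ with $|\theta_b|\le\pi$. Then $|\theta|^2\le\pi^2d\delta/2$, and
$$1-\operatorname{Re}(\overline{\chi_p}\,t^k)=\E\bigl(1-\cos\langle\theta,\kappa'-\kappa\rangle\bigr)\le\frac{\hat k\,|\theta|^2}{d-1}\le\pi^2\hat k\,\delta .\qedhere$$
\end{proof}

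\begin{lemma}\label{lem_down}
For $\chi=s_{(k)}/m_{(k)}$ we have $1-|\chi|^2\ge\frac1{168}\min\{1,\hat k\delta\}$.
\end{lemma}

\begin{proof}
We first show that for an integer $\ell\ge0$ and $|z|=1$,
\begin{equation}\label{eq_dirichlet}
\Bigl|\frac1{\ell+1}\sum_{j=0}^\ell z^j\Bigr|^2\le\Bigl(1+\frac{\ell^2|1-z|^2}{40}\Bigr)^{-1}.
\end{equation}
Write $z=e^{2ix}$ and $m=\ell+1$. We may assume that $m\ge2$ and $\sin mx\ne0$. The reciprocal of the left-hand side is
$$\frac{m^2\sin^2x}{\sin^2mx}=\sin^2x\sum_{j=0}^{m-1}\frac1{\sin^2(x+j\pi/m)}.$$
Two of the points $x+j\pi/m$ lie within $\pi/m$ of $\pi\mathbb Z$, and one of these two has $j\neq0$. So the expression is at least $1+m^2\sin^2x/\pi^2$, which proves \eqref{eq_dirichlet}.

We have $\chi=\E z^\kappa$, where $\kappa$ is uniform on the vectors in $\mathbb Z_{\ge0}^d$ with sum $k$. For a pair $e=\{a,b\}$ put $\varepsilon_e=|z_a-z_b|^2\le4$ and $\ell_e=\kappa_a+\kappa_b$. A uniformly random maximal matching of $\{1,\dots,d\}$ contains a given pair with probability at least $1/d$. Hence we can fix a matching with
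$$\varepsilon:=\sum_e\varepsilon_e\ge d\delta .$$
Condition on the sums $\ell_e$ over its pairs. The splittings of these sums are then independent and uniform. By Jensen's inequality and \eqref{eq_dirichlet},
\begin{equation}\label{eq_X}
|\chi|^2\le\E\,\frac{40}{40+X},\qquad X=\sum_e\ell_e^2\varepsilon_e .
\end{equation}

Put $r=k/d$ and $q=r(1+r)=\hat k/d$. Since $\ell_e$ is an integer with mean $2r$, we have $\E\ell_e^2\ge\max\{2r,4r^2\}\ge q$. Thus $\E X\ge q\varepsilon\ge\hat k\delta$.

The vector $\kappa$ is multinomial with a uniformly distributed probability vector. So for disjoint pairs $e,e'$ its falling factorial moments are
$$\E\,\ell_e^{\,\underline i}\,\ell_{e'}^{\,\underline j}=\frac{(i+1)!\,(j+1)!\;k^{\underline{i+j}}}{d(d+1)\cdots(d+i+j-1)}\le(i+1)!\,(j+1)!\,r^{i+j},$$
and for a single pair the same holds with $j=0$. It follows that
$$\E\,\ell_e^2\ell_{e'}^2\le(6r^2+2r)^2\le36q^2,\qquad \E\,\ell_e^4\le120r^4+144r^3+42r^2+2r\le120q^2+2q .$$
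Therefore $\E X^2\le120(q\varepsilon)^2+8q\varepsilon\le120(\E X)^2+8\,\E X$.

If $\delta=0$ there is nothing to prove. Otherwise \eqref{eq_X} and the Cauchy--Schwarz inequality give
$$1-|\chi|^2\ge\E\,\frac X{40+X}\ge\frac{(\E X)^2}{\E X^2+40\,\E X}\ge\frac{\E X}{120\,\E X+48}\ge\frac{\min\{1,\hat k\delta\}}{168}.\qedhere$$
\end{proof}

\end{document}
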